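\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}

\title{{\bf The degree of top polarization in single-top production for a general $Wtb$ vertex}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Espriu and Manzano argued that a right-handed $Wtb$ coupling prevents singly produced top quarks from being in a pure spin state. We calculate the departure from purity, allowing for all four complex vector and dipole couplings and keeping $m_b$ exactly. In the two-body channels and in top decay it is controlled by the single combination $V_LV_R-q^2T_LT_R$. We also give closed expressions for $W$-gluon fusion. For vector couplings and any number of gluons of equal helicity, we prove that the determinant of the $t\bar b$ spin amplitude is $V_LV_R$ times the square of the amplitude for scalar quarks. This gives an upper bound on the polarization that holds in every spin basis, for any parton distributions and any cuts on the production kinematics. Finally, we determine all couplings and gluon multiplicities for which the top is pure. The results are analytical and are obtained at tree level.
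\end{abstract}

\section{Introduction}

Direct measurements of the $Wtb$ vertex agree so far with the Standard Model. The vertex contains two vector couplings $V_{L,R}$ and two dipole couplings $T_{L,R}$ \cite{AS}, and ATLAS has constrained them from the fourfold angular distribution of single-top events \cite{ATLAS}. The couplings to the right-handed bottom are hard to reach, because their interference with $V_L$ is proportional to $m_b$ unless the bottom spin is analyzed. A proposal to do so with $\Lambda_b$ baryons has appeared recently \cite{Bi}.

Single-top events are useful here because the top is highly polarized. In the $s$-channel process $u\bar d\to t\bar b$ and in the $t$-channel process $ub\to dt$, the Standard Model polarization is complete and points along the $d$-type quark. In $W$-gluon fusion, $ug\to dt\bar b$, it is incomplete. Mahlon and Parke computed the rate of tops with spin opposite to the $d$ quark in this process \cite{MP}.

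Espriu and Manzano \cite{EM1,EM2} added a right-handed vector coupling and the bottom mass. They argued that the top is then in a mixed state, and constructed the basis that diagonalizes its density matrix. Their argument does not say how mixed the state is. It leaves room for fine-tuned exceptions and does not cover dipole couplings or further gluons.

Later work has included the full vertex. Aguilar-Saavedra and Amor dos Santos fitted the phase-space average of the polarization vector in $W$-gluon fusion to a Monte Carlo calculation \cite{ASAS}. Boos and Bunichev gave analytic distributions for $ub\to dt$ and the subsequent decay at $m_b=0$ \cite{BB}. Next-to-leading order predictions are available numerically \cite{NS}. Related spin density matrices have been used to study entanglement, both in top decay \cite{AS2} and for equal-mass pairs produced by polarized lepton beams \cite{ALMS,GHLS}.

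The quantity studied here is the length $P$ of the polarization vector, which is the largest polarization attainable in any basis. We obtain four results.
\begin{enumerate}
\item Without gluons, $\sqrt{1-P^2}$ is $|V_LV_R-q^2T_LT_R|$ times an explicit factor, Eq.~(\ref{born}). Here $q$ is the $W$ momentum.
\item In $W$-gluon fusion the spin determinants have the closed form (\ref{det1}) for all four couplings. In the Standard Model $P$ is given by Eq.~(\ref{sm}).
\item For vector couplings and any number of gluons,
\begin{equation*}
\sqrt{1-P^2}\;\ge\;2|V_LV_R|\,\frac{d\tilde\sigma}{d\sigma}.
\end{equation*}
Here $d\tilde\sigma$ is the cross section for scalar $t$ and $b$ quarks, with all gluons of equal helicity. The bound is an equality when there are no gluons.
\item The top is pure on a region of phase space of nonzero measure if and only if there are no gluons and $V_LV_R=T_LT_R=0$.
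\end{enumerate}
The first result is elementary, and special cases of it are implicit in published density matrices. To our knowledge the others are new. The third rests on the second-order form of the Dirac equation \cite{FGM} and on the self-duality of equal-helicity gluon fields \cite{SD}. Its closest precedent is the linear relation of Schwinn and Weinzierl between massive quark and scalar amplitudes in pure QCD \cite{SW}. That relation has no electroweak vertex and involves a single mass.

\section{The density matrix for polarized top production}
\label{sborn}

We take the light quarks $u$, $\bar d$ and all gluons as incoming, with momenta $u$, $d$ and $k_i$. The top and the anti-bottom are outgoing, with momenta $p$ and $r$. The light quarks are massless and couple to the $W$ as in the Standard Model. Other channels follow by reversing momenta. This multiplies squared amplitudes by $-1$ for each crossed fermion, a sign that cancels in all ratios. We assume $m_b>0$. The identities below extend to $m_b=0$ by continuity.

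For fixed colors and gluon helicities the amplitude is a $2\times2$ matrix $A$, whose rows refer to the top spin and whose columns refer to the bottom spin. The unnormalized top density matrix is
\begin{equation}
\rho=\sum AA^\dagger=\frac N2\,(1+\vec P\cdot\vec\sigma),\qquad
C\equiv\sqrt{1-P^2}=\frac{2\sqrt{\det\rho}}{N},
\label{rho}
\end{equation}
where the sum runs over colors and gluon helicities. The top is pure exactly when $C=0$.

We use the spinor conventions of \cite{Dixon}: $\slashed k=|k\rangle[k|+|k]\langle k|$, $P_R|k\rangle=|k\rangle$ and $\langle ab\rangle[ba]=2a\cdot b$. Dropping couplings and the $W$ propagator, the light-quark current is
\begin{equation*}
J^\mu=\tfrac12\langle d|\gamma^\mu|u],\qquad
\slashed J=|d\rangle[u|+|u]\langle d|,\qquad J\cdot q=0,\qquad q=u+d .
\end{equation*}
The heavy quarks couple to it through
\begin{equation}
\Gamma=\slashed J(V_LP_L+V_RP_R)+\slashed J\slashed q\,(T_RP_L+T_LP_R).
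\label{vertex}
\end{equation}
Our $V_{L,R}$ and $M_WT_{L,R}$ are the complex conjugates of the $V_{L,R}$ and $g_{L,R}$ of \cite{ASAS}. In \cite{EM2} the vector couplings are called $g_{L,R}$.

Since $\slashed J\slashed q=[ud]\,|d\rangle\langle d|+\langle du\rangle\,|u][u|$, the vertex involves only two spinors on each side:
\begin{equation}
\Gamma=\begin{pmatrix}|d\rangle&|u]\end{pmatrix}c
\begin{pmatrix}\langle d|\\ {[u|}\end{pmatrix},\qquad
c=\begin{pmatrix}T_L[ud]&V_L\\V_R&T_R\langle du\rangle\end{pmatrix}.
\label{cmat}
\end{equation}
Its determinant is $\det c=-Q$, with
\begin{equation}
Q(q^2)=V_LV_R-q^2\,T_LT_R .
\end{equation}

For any ket $\psi$, let $x_\psi=\bar u_t(p)\psi$, regarded as a vector in the top spin space. For any bra $\psi$, let $y_\psi=\psi\,v_b(r)$, a vector in the bottom spin space. Write $(x,x')=x^1x'^2-x^2x'^1$. With a suitable phase for the spin basis,
\begin{equation}
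(x_{|a\rangle},x_{|b\rangle})=m_t\langle ab\rangle,\quad
(x_{|a\rangle},x_{|b]})=\langle a|p|b],\quad
(x_{|a]},x_{|b]})=-m_t[ab].
\label{brackets}
\end{equation}
The first relation holds because, in the top rest frame, $|a\rangle\mapsto x_{|a\rangle}$ is $\sqrt{m_t}$ times a unitary map. The other two follow from the Dirac equation, which gives $x_{|b]}=x_{\slashed p|b]}/m_t$. The same relations hold for the $y$'s, with $p\to r$ and $m_t\to m_b$.

Let $X$ be the matrix with columns $x_d\equiv x_{|d\rangle}$ and $x_u\equiv x_{|u]}$. Let $Y$ be the matrix with rows $y_d\equiv y_{\langle d|}$ and $y_u\equiv y_{[u|}$. Without gluons the amplitude is $A=XcY$. By (\ref{brackets}), $\det X=\langle d|p|u]$ and $\det Y=\langle d|r|u]=-\langle d|p|u]$, so
\begin{equation}
\det A=Q\,\langle d|p|u]^2 .
\label{det0}
\end{equation}

For the normalization we write $\rho=XHX^\dagger$, with $H=cYY^\dagger c^\dagger$. The spin sums give
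\begin{equation*}
X^\dagger X=\begin{pmatrix}2p\cdot d&m_t[du]\\m_t\langle ud\rangle&2p\cdot u\end{pmatrix},\qquad
YY^\dagger=\begin{pmatrix}2r\cdot d&-m_b\langle du\rangle\\-m_b[ud]&2r\cdot u\end{pmatrix}.
\end{equation*}
Hence $H_{12}=[ud]\,w$ and
\begin{align}
H_{11}&=2|V_L|^2\,r\cdot u+2q^2|T_L|^2\,r\cdot d-2m_bq^2\,\Re(V_LT_L^*),\notag\\
H_{22}&=2|V_R|^2\,r\cdot d+2q^2|T_R|^2\,r\cdot u-2m_bq^2\,\Re(V_RT_R^*),\notag\\
w&=2V_LT_R^*\,r\cdot u+2T_LV_R^*\,r\cdot d-m_b\,(V_LV_R^*+q^2T_LT_R^*),\notag\\
N&=2H_{11}\,p\cdot d+2H_{22}\,p\cdot u-2m_tq^2\,\Re\,w .
\label{norm}
\end{align}
Inserting (\ref{det0}) in (\ref{rho}) we obtain
\begin{equation}
\sqrt{1-P^2}=\frac{2\,|V_LV_R-q^2T_LT_R|\,K}{|N|},\qquad
K=\left|4(p\cdot u)(p\cdot d)-m_t^2q^2\right| .
\label{born}
\end{equation}
In the $s$-channel $K=\hat s\,p_T^2$. There the $t\bar b$ pair as a whole is in a pure state, and (\ref{born}) is its concurrence \cite{Wootters}. The derivation is unchanged if the four couplings are form factors depending on $q^2$.

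Two consequences follow at once. First, $V_L$ together with either one of the dipole couplings leaves the top exactly pure, for any $m_b$. Second, if $V_LV_R\ne0$, constant dipole couplings can make $Q$ vanish at no more than one value of $q^2$.

\section{Top polarization in $W$-gluon fusion}
\label{sone}

We now attach one gluon, of momentum $k$, to the heavy line, so that $p+r=q+k$. These are the two diagrams of $W$-gluon fusion. Their crossings describe $gb\to tW(\to\ell\bar\nu)$ and gluon emission by the heavy quarks in the $s$-channel. Emission from the light line has an orthogonal color structure and is included in section \ref{smany}.

Using the Dirac equation and dropping the color factor,
\begin{equation*}
A=\bar u_t\left[S\,\Gamma+\frac{\slashed\epsilon\slashed k\,\Gamma}{2p\cdot k}
+\frac{\Gamma\,\slashed\epsilon\slashed k}{2r\cdot k}\right]v_b,\qquad
S=\frac{r\cdot\epsilon}{r\cdot k}-\frac{p\cdot\epsilon}{p\cdot k}.
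\end{equation*}
We label the two helicities by $h=1,2$. With a reference spinor $a$, we define
\begin{equation*}
\begin{array}{c|ccccc}
h&\epsilon^\mu&\slashed\epsilon\slashed k&x_k&y_k&\kappa\\ \hline
1&\langle k|\gamma^\mu|a]/(\sqrt2[ak])&\sqrt2\,|k\rangle\langle k|&x_{|k\rangle}&y_{\langle k|}&\sqrt2\,\langle kd\rangle\\
2&\langle a|\gamma^\mu|k]/(\sqrt2\langle ak\rangle)&\sqrt2\,|k][k|&x_{|k]}&y_{[k|}&\sqrt2\,[ku]
\end{array}
\end{equation*}
and set $\kappa_p=\kappa/(2p\cdot k)$, $\kappa_r=-\kappa/(2r\cdot k)$. Then (\ref{cmat}) gives
\begin{equation}
A_h=S\,XcY+\kappa_p\,x_k\otimes(cY)_{h\,\cdot}+\kappa_r\,(Xc)_{\cdot\,h}\otimes y_k ,
\label{amp1}
\end{equation}
where the subscripts select row $h$ and column $h$.

Let $X'$ be $X$ with $\kappa_px_k/S$ added to column $h$. Let $Y'$ be $Y$ with $\kappa_ry_k/S$ added to row $h$. Equation (\ref{amp1}) becomes
\begin{equation}
A_h=S\,X'cY'-\frac{\kappa_p\kappa_r}{S}\,c_{hh}\;x_k\otimes y_k .
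\label{amp2}
\end{equation}
For both helicities, (\ref{brackets}) gives
\begin{equation*}
S\det X'=S\langle d|p|u]-\frac{\langle d|\,[\slashed\epsilon\slashed k,\slashed p]\,|u]}{2p\cdot k},\qquad
S\det Y'=S\langle d|r|u]+\frac{\langle d|\,[\slashed\epsilon\slashed k,\slashed r]\,|u]}{2r\cdot k}.
\end{equation*}
We now use $[\slashed\epsilon\slashed k,\slashed p]=2(k\cdot p)\slashed\epsilon-2(\epsilon\cdot p)\slashed k$ and $J\cdot k=J\cdot(p+r)$. The result is $S\det X'=-S\det Y'=Z_h$, where
\begin{equation}
Z_h=2\left[\frac{(p\cdot\epsilon)(J\cdot r)}{p\cdot k}+\frac{(r\cdot\epsilon)(J\cdot p)}{r\cdot k}-J\cdot\epsilon\right].
\label{Z1}
\end{equation}
This is the amplitude for producing two scalar quarks of masses $m_t$ and $m_b$. Its last term is the seagull diagram.

For $M=\sum M_{ij}\,x_i\otimes y_j$ one has
\begin{equation*}
\det(M+x\otimes y)=\det M+\sum_{i,j} M_{ij}\,(x_i,x)(y_j,y).
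\end{equation*}
We apply this to (\ref{amp2}). The shifts in $X'$ and $Y'$ drop out of the second term, because $(x_k,x_k)=(y_k,y_k)=0$. Therefore
\begin{equation}
\det A_h=Q\,Z_h^2+\frac{\kappa^2\,c_{hh}}{4(p\cdot k)(r\cdot k)}\sum_{i,j}c_{ij}\,(x_i,x_k)(y_j,y_k),
\label{det1}
\end{equation}
where $i,j=1,2$ stand for $d,u$ and the brackets are given by (\ref{brackets}). For vector couplings $c_{hh}=0$, and only the square of the scalar amplitude remains. For any couplings, the Cauchy--Binet formula gives
\begin{equation}
\det\rho=|\det A_1|^2+|\det A_2|^2+\sum_{j,j'}\big|(A_1^j,A_2^{j'})\big|^2,
\label{CB}
\end{equation}
where $A_h^j$ is column $j$ of (\ref{amp1}).

In the Standard Model, with $V_L=1$, the amplitudes reduce to
\begin{equation}
A_1=\xi\otimes y_u,\quad \xi=Sx_d+\kappa_px_k;\qquad
A_2=x_d\otimes\theta,\quad\theta=Sy_u+\kappa_ry_k .
\label{smamp}
\end{equation}
Each gluon helicity thus produces a pure top, but the two spin directions differ.

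To find the norms, note that for $h=1$ the Schouten identity gives $S=\langle k|pr|k\rangle/(2\sqrt2\;p\cdot k\;r\cdot k)$. It follows that
\begin{equation*}
|\xi|^2=2|S|^2\,p\cdot d+\frac{2\,k\cdot d}{p\cdot k}
+\frac{\tr(\slashed k\slashed p\slashed r\slashed k\slashed p\slashed d)}{4(p\cdot k)^2\,r\cdot k},
\end{equation*}
with
\begin{equation*}
|S|^2=\frac{p\cdot r}{(p\cdot k)(r\cdot k)}-\frac{m_t^2}{2(p\cdot k)^2}-\frac{m_b^2}{2(r\cdot k)^2}.
\end{equation*}
Evaluating the trace, $|\xi|^2=2F_t$, where
\begin{equation*}
F_t=|S|^2\,p\cdot d+\frac{r\cdot d}{r\cdot k}-\frac{(p-k)\cdot d}{p\cdot k}
-k\cdot d\left[\frac{p\cdot r}{(p\cdot k)(r\cdot k)}-\frac{m_t^2}{(p\cdot k)^2}\right].
\end{equation*}
Likewise $|\theta|^2=2F_b$, where $F_b$ is obtained from $F_t$ by $p\leftrightarrow r$, $m_t\leftrightarrow m_b$ and $d\to u$.

Now $N=4(F_t\,r\cdot u+F_b\,p\cdot d)$ and $\det\rho=|y_u|^2|\theta|^2|(\xi,x_d)|^2$, with $|(\xi,x_d)|^2=2m_t^2(k\cdot d)^2/(p\cdot k)^2$. We conclude that
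\begin{equation}
1-P^2=\frac{4m_t^2\,(k\cdot d)^2\,(r\cdot u)\,F_b}{(p\cdot k)^2\,\left[F_t\,r\cdot u+F_b\,p\cdot d\right]^2}.
\label{sm}
\end{equation}
As a check, $N$ and the rate for spin opposite to $d$, which is $|y_u|^2|(\xi,x_d)|^2/|x_d|^2$, reproduce Eqs.~(13)--(15) of \cite{MP} up to a common normalization.

\section{The role of additional gluons}
\label{smany}

In (\ref{det0}) and (\ref{det1}) the determinant contains the square of a scalar amplitude. We now show that this persists for any number $n_g$ of gluons of equal helicity. All tree diagrams of order $g^2g_s^{n_g}$ are included, with gluons on both quark lines and with gluon self-interactions.

\subsection{The determinant at any multiplicity}

Consider the perturbative solution of the Yang--Mills equations whose linear part is $\sum_iz_i\,T^{a_i}\epsilon_i\,e^{-ik_i\cdot x}$, with formal parameters satisfying $z_i^2=0$. Let $\bar\Psi_t$, $\Psi_b$, $\bar\Psi_d$ and $\Psi_u$ solve the Dirac equation in this field and reduce to the external plane waves at $z_i=0$. For generic momenta these solutions are unique, since each order in $z$ is fixed by an invertible propagator.

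Let $W^\mu$ be the field sourced by the light-quark current. The amplitude is the coefficient of $z_1\cdots z_{n_g}$ in $\int\bar\Psi_t\Gamma\Psi_b$, with $J$ replaced by $W$ in (\ref{vertex}). This is the position-space form of the Berends--Giele recursion. Below, an integral always stands for this coefficient, with the momentum-conserving delta function removed.

We use one known result \cite{SD}: if all the gluons have the same helicity, the field strength $G_{\mu\nu}$ of this solution is self-dual or anti-self-dual to all orders in $z$. For helicity $h=2$ this means $\sigma^{\mu\nu}G_{\mu\nu}P_R=0$.

The square of the Dirac operator differs from the Klein--Gordon operator only by a multiple of $\sigma^{\mu\nu}G_{\mu\nu}$. For $h=2$ the $P_R$ components therefore obey the scalar equation. By uniqueness they are constant spinors times scalar solutions $\phi$:
\begin{equation*}
\bar\Psi_tP_R=\phi_t\,\bar u_tP_R,\qquad
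P_R\Psi_b=\phi_b\,P_Rv_b,\qquad
\bar\Psi_d=\phi_d\,\langle d| .
\end{equation*}
The Dirac equation then fixes the remaining heavy components,
\begin{equation*}
\bar\Psi_tP_L=-\frac i{m_t}(D_\mu\phi_t)\,\bar u_tP_R\gamma^\mu,\qquad
P_L\Psi_b=\frac i{m_b}(D_\mu\phi_b)\,\gamma^\mu P_Rv_b .
\end{equation*}

The light current $\phi_d\langle d|\gamma^\mu\Psi_u$ is conserved, so the $W$ propagator multiplies each of its plane-wave components by a number. Hence, for some spinor field $\chi(x)$,
\begin{equation*}
W^\mu=\tfrac12\langle d|\gamma^\mu|\chi],\qquad
\slashed W=|d\rangle[\chi|+|\chi]\langle d|,\qquad\partial\cdot W=0 .
\end{equation*}

Take $T_R=0$ and leave $T_L$ arbitrary. For a plane-wave component of momentum $q'$, the $T_L$ vertex is $\slashed W\slashed q'P_R=|d\rangle[\chi|\slashed q'$. Current conservation says $[\chi|q'|d\rangle=0$, so this vertex is proportional to $|d\rangle\langle d|$. The complete amplitude therefore has the form
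\begin{equation*}
A=\frac{V_L}{m_b}\,x_d\otimes y_{\langle B|}+\frac{V_R}{m_t}\,x_{|E\rangle}\otimes y_d+\tau\,x_d\otimes y_d .
\end{equation*}
Here $\tau$ is a number proportional to $T_L$, and
\begin{equation*}
\langle B|=i\int\phi_t(D_\mu\phi_b)\,[\chi|\gamma^\mu,\qquad
|E\rangle=-i\int(D_\mu\phi_t)\phi_b\,\gamma^\mu|\chi] .
\end{equation*}

By (\ref{brackets}), $\det A=V_LV_R\,\langle dE\rangle\langle Bd\rangle$, and $\tau$ drops out. The two factors are
\begin{equation*}
\langle Bd\rangle=2i\int W^\mu\,\phi_tD_\mu\phi_b,\qquad
\langle dE\rangle=-2i\int W^\mu\,(D_\mu\phi_t)\phi_b .
\end{equation*}
Their difference is $2i\int W\cdot\partial(\phi_t\phi_b)$, which vanishes because $\partial\cdot W=0$. Each factor is thus equal to their average,
\begin{equation*}
Z=i\int W^\mu\left[\phi_tD_\mu\phi_b-(D_\mu\phi_t)\phi_b\right].
\end{equation*}
This is the tree amplitude of the same process with $t$ and $b$ replaced by color-triplet scalars of the same masses, coupled to the $W$ with unit strength. We have proved that, for each assignment of colors,
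\begin{equation}
\det A=V_LV_R\,Z^2 .
\label{detn}
\end{equation}
This holds when all gluons have $h=2$ and $T_R=0$. Exchanging the two chiralities, so that $|u]$ becomes the constant spinor, proves it when all gluons have $h=1$ and $T_L=0$. For $n_g=0$ and $n_g=1$ it agrees with the direct calculations (\ref{det0}) and (\ref{det1}).

\subsection{A bound on the polarization}

Positive semidefinite $2\times2$ matrices satisfy Minkowski's inequality,
\begin{equation*}
\sqrt{\det(\rho_1+\rho_2)}\ge\sqrt{\det\rho_1}+\sqrt{\det\rho_2}.
\end{equation*}
Applied to (\ref{rho}), it gives $\sqrt{\det\rho}\ge\sum|\det A|$. We keep only the terms to which (\ref{detn}) applies and obtain
\begin{equation}
\sqrt{1-P^2}\;\ge\;2|V_LV_R|\,\frac{\sum'|Z|^2}{N}\;=\;2|V_LV_R|\,\frac{d\tilde\sigma}{d\sigma}.
\label{bound}
\end{equation}
For vector couplings the primed sum runs over colors and over the two equal-helicity configurations. If one dipole coupling is present, the bound holds with the single configuration allowed in (\ref{detn}).

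For $n_g=0$ there is one configuration, and (\ref{bound}) is an equality. For $W$-gluon fusion with vector couplings, $d\tilde\sigma$ is the complete scalar cross section, built from (\ref{Z1}). In that case, and in its crossings, the bound becomes an equality whenever the soft-gluon term $S\,XcY$ dominates (\ref{amp1}).

Consider now a sample of events with arbitrary non-negative weights. These may contain parton distributions, a sum over flavors and cuts on the production kinematics. Choose a spin axis $\hat n$ in any way, possibly event by event. Since $\sqrt{1-C^2}$ is concave, the average polarization $\bar P=\langle\vec P\cdot\hat n\rangle$ satisfies
\begin{equation*}
|\bar P|\le\big\langle\sqrt{1-C^2}\,\big\rangle\le\sqrt{1-\langle C\rangle^2}.
\end{equation*}
Together with (\ref{bound}) this gives
\begin{equation}
\bar P^2\le1-4|V_LV_R|^2\left(\frac{\tilde\sigma}{\sigma}\right)^2,
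\label{hadronic}
\end{equation}
where $\tilde\sigma$ and $\sigma$ are computed with the same weights.

\subsection{The cases with a pure top}

We now allow all four couplings, constant and not all zero, and fix a partonic subprocess. The top is pure exactly when every $2\times2$ minor formed from columns of the matrices $A$ vanishes.

Label the heavy spin states by the $P_R$ components of their spinors. This change of basis does not affect the rank, and it makes the minors rational functions of the momenta and massless spinors. Away from thresholds the complex kinematics form a connected manifold: the massless spinors are free, and at fixed $p+r$ the momentum $p$ runs over a complex two-sphere. Every physical channel is a real slice of this manifold of full dimension. A minor that is nonzero at one point is therefore nonzero almost everywhere in every channel. It suffices to find one such point, and we may take the gluons to be outgoing and soft.

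For $n_g=0$, Eq.~(\ref{det0}) shows that the top is pure everywhere if $Q\equiv0$, and mixed almost everywhere otherwise.

For $n_g\ge1$, give the heavy line color 1 and the light line color 3, and take all gluons along the generator $\mathrm{diag}(1,-1,0)$. The gluons then couple neither to each other nor to the light quarks. For $n_g=1$ the amplitudes are those of (\ref{amp1}), and there are three cases.

(a) Suppose $Q\not\equiv0$. For a soft gluon $A_h\simeq S\,XcY$, whose determinant is nonzero.

(b) Suppose $Q\equiv0$ and $c_{hh}\neq0$ for some $h$. Then $c=\alpha\beta^T$ has rank one. By (\ref{det1}), $\det A_h$ is a nonzero multiple of $(X\alpha,x_k)(\beta^TY,y_k)$. As the gluon becomes soft, $X\alpha$ and $\beta^TY$ tend to fixed nonzero vectors. On the other hand, $x_k$ and $y_k$ take every direction in their spin spaces as the direction of $k$ is varied. Hence $\det A_h\not\equiv0$.

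(c) Otherwise, exactly one of $V_L,V_R$ is nonzero and the dipole couplings vanish. For $V_L$, Eq.~(\ref{smamp}) gives the minors $(\xi,x_d)\,y_u^j\,\theta^{j'}$. They are not all zero, because $(\xi,x_d)=\kappa_pm_t\langle kd\rangle$ and $(y_u,\theta)=-\kappa_rm_b[uk]$. The case of $V_R$ is the same with the chiralities exchanged.

For $n_g\ge2$, fix the helicities of $n_g-1$ gluons and make them soft one after another. In our color configuration they behave as photons. Each multiplies both one-gluon amplitudes by the same soft factor $S$ \cite{Weinberg}, which is generically nonzero. A nonzero minor therefore stays nonzero.

We conclude that \emph{the top is pure on a set of nonzero measure if and only if $n_g=0$ and $V_LV_R=T_LT_R=0$}. In particular, no tuning of the couplings gives a pure top in $W$-gluon fusion.

\section{The diagonal basis}

\subsection{The two-body channels}

Inserting the spin projector $(1+\gamma_5\slashed n)/2$ in $\rho=XHX^\dagger$, the rate for spin along $n$ is
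\begin{equation*}
H_{11}\,d\cdot(p-m_tn)+H_{22}\,u\cdot(p+m_tn)-m_tq^2\,\Re\,w
+\Re\left[w\,\tr(P_R\slashed d\slashed u\slashed p\slashed n)\right].
\end{equation*}
For $T_L=T_R=0$ this is the $s$-channel matrix element of \cite{EM2}, up to normalization and the sign convention for the Levi-Civita tensor. In the top rest frame it gives
\begin{equation}
N\vec P=2m_t\left[(H_{11}-2E_u\Re\,w)\,\vec d-(H_{22}-2E_d\Re\,w)\,\vec u
+2\,\Im\,w\;\vec u\times\vec d\,\right].
\label{axis}
\end{equation}
This is the diagonal basis for the general vertex. The eigenvalues of $\rho/N$ are $(1\pm P)/2$, with $P$ given by (\ref{born}).

\subsection{$W$-gluon fusion}

For general couplings $\rho$ follows directly from (\ref{amp1}). In the Standard Model, (\ref{smamp}) gives
\begin{equation*}
\vec P=(1-f_2)\,\hat\ell+f_2\,\hat d,\qquad
f_2=\frac{F_b\,p\cdot d}{F_t\,r\cdot u+F_b\,p\cdot d}.
\end{equation*}
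Here $f_2$ is the fraction of the rate due to gluon helicity $h=2$. The unit vectors $\hat d$ and $\hat\ell$ are the directions, in the top rest frame, of the $d$-type quark and of the lightlike vector with spinor $S|d\rangle+\kappa_p|k\rangle$ (for $h=1$).

Let $f$ be the wrong-spin fraction in the $d$-quark basis of \cite{MP}. Equation (\ref{sm}) is then equivalent to
\begin{equation*}
1-P^2=4f\,f_2 .
\end{equation*}
When $f$ is small, the optimal basis lowers the wrong-spin fraction from $f$ to approximately $ff_2$. No basis does better.

\section{Top decay and sensitivity to the effective couplings}

The decay $t\to b\ell^+\nu$ is the inverse of the process of section \ref{sborn}, with $u=p_\nu$, $d=p_\ell$ and $r=-p_b$. Its spin matrix is proportional to $1+\vec\alpha\cdot\vec\sigma$, with $\vec\alpha$ given by (\ref{axis}). Likewise $C_D=\sqrt{1-\alpha^2}$ is given by (\ref{born}) at $q^2=M_W^2$.

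The fully reconstructed decay is therefore a perfect spin analyzer if and only if $V_LV_R=M_W^2T_LT_R$. At $m_b=0$ this condition can be checked against Eq.~(7) of \cite{BB}. That expression is a sum of two terms with the same angular form, one built from $(f_{LV},f_{RT})$ and the other from $(f_{LT},f_{RV})$. Their angular distributions coincide when these two pairs are proportional.

In the narrow-width approximation the joint distribution is proportional to $1+\vec P\cdot\vec\alpha$, as is well known \cite{KST}. Multiplying production and decay probabilities along an axis $\hat n$ gives instead $1+(\vec P\cdot\hat n)(\vec\alpha\cdot\hat n)$. In the diagonal basis the two agree event by event, so the averaging over momenta invoked in \cite{EM2} is not needed there.

Rotating the decay products rigidly in the top rest frame rotates $\vec\alpha$. Relative to its mean over such rotations, the minimum of the distribution is
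\begin{equation}
1-P\alpha\;\ge\;\tfrac12\left(C^2+C_D^2\right),
\end{equation}
where we used $2P\alpha\le P^2+\alpha^2$. In the Standard Model the two-body channels have an exact zero here. At generic kinematics the zero survives if and only if $Q$ vanishes both at the production value of $q^2$ and at $M_W^2$. Since $Q$ is linear in $q^2$, a cancellation in the decay cannot also hide $V_R$ in production.

We finish with the size of the effect for vector couplings. In the $s$-channel at fixed $\hat s$, the angular average of $K$ is $\lambda/6$, where $\lambda=[\hat s-(m_t+m_b)^2][\hat s-(m_t-m_b)^2]$. Averaging (\ref{norm}) as well, we find
\begin{equation*}
\langle C\rangle=\frac{2|V_LV_R|\,\lambda}
{(|V_L|^2+|V_R|^2)\left[2\hat s^2-\hat s(m_t^2+m_b^2)-(m_t^2-m_b^2)^2\right]+12\,m_tm_b\,\hat s\,\Re(V_LV_R^*)} .
\end{equation*}
For $m_b\to0$, the polarization in any basis therefore obeys
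\begin{equation*}
\bar P^2\le1-\left(\frac{2|V_LV_R|}{|V_L|^2+|V_R|^2}\;\frac{\hat s-m_t^2}{2\hat s+m_t^2}\right)^2 .
\end{equation*}
For $ub\to dt$ in the same limit, with $\hat u=(p_b-p_d)^2$,
\begin{equation*}
C=\frac{2|V_LV_R|\,\hat s\,|\hat u|}{|V_L|^2\,\hat s(\hat s-m_t^2)+|V_R|^2\,\hat u(\hat u-m_t^2)} .
\end{equation*}
In the forward direction this tends to $2|V_LV_R|/(|V_L|^2+|V_R|^2)$. Unlike the $V_LV_R^*$ interference in the rate, the depolarization survives at $m_b=0$, where it does not depend on the phase of $V_R$.

\section{Conclusions}

We have turned the statement that a right-handed coupling depolarizes the top into a set of exact results. In the two-body channels and in the decay, the depolarization is fixed by $V_LV_R-q^2T_LT_R$. In $W$-gluon fusion it follows from (\ref{det1}) and (\ref{CB}). At any gluon multiplicity, and with at most one dipole coupling, the identity $\det A=V_LV_RZ^2$ gives the bound (\ref{hadronic}). For the general vertex we have listed all the cases in which the top is pure.

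These results hold at tree level and for an on-shell top. With two or more gluons the bound discards the mixed-helicity configurations, and we do not claim that it is then optimal. We have not derived a new experimental limit. In the two-body channels $1-P$ is quadratic in $V_R$, so a measurement would have to separate it from the depolarization due to gluon radiation, of which (\ref{sm}) is the leading heavy-line contribution, and from detector effects.

\end{document}
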